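# A short proof of the Gover–Nurowski theorem on conformally Einstein metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gover and Nurowski proved that, in every signature, polynomial curvature invariants decide whether a metric with injective Weyl tensor is locally conformal to an Einstein metric. Their proof uses tractor calculus. We derive the result from Cramer's rule: instead of choosing a left inverse of the Weyl tensor, we treat it as an indeterminate and take coefficients. Their Riemannian obstruction is a special case of the same formula. In every signature we obtain a sharp obstruction consisting of two natural tensors, each conformally invariant. We also give a shorter proof of their tractor criterion.

## 1. The theorem

Let $(M,g)$ be a smooth pseudo-Riemannian manifold of dimension $n\ge4$ and any signature. With the sign conventions of [GN], write $C_{abcd}$ for the Weyl tensor, $P_{ab}$ for the Schouten tensor and $A_{abc}=\nabla_bP_{ca}-\nabla_cP_{ba}$ for the Cotton tensor. We regard the Weyl tensor as the map
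$$C:T^*M\to\otimes^3T^*M,\qquad (CK)_{abc}=K_d\,C^d{}_{abc}.$$

The metric is *weakly generic* if this map is injective at every point. It is *conformally Einstein* if, near every point, some $e^{2\Upsilon}g$ is Einstein. A tensor is *natural* if it is a universal linear combination of partial contractions of products of $g$, $g^{-1}$, the curvature and its covariant derivatives.

The main result of [GN] has three forms. We use the numbering of the 2004 arXiv version.

**Theorem (Gover–Nurowski).**

1. *There is a finite set of natural tensors, whose simultaneous vanishing is a conformally invariant condition, such that a weakly generic metric of any signature is conformally Einstein if and only if they all vanish.*

2. ([GN, Theorem 2.8].) *Let $L^a{}_b=C^{acde}C_{bcde}$. There is a natural trace-free tensor $G_{ab}$, conformally covariant of weight $-8n$, such that a metric with $\det L$ nowhere zero is conformally Einstein if and only if $G_{ab}=0$. This covers all weakly generic Riemannian metrics.*

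3. ([GN, Theorem 3.4 and Corollary 3.5].) *Let $\Omega$ be the curvature of the standard tractor connection. For a weakly generic metric of any signature, the following are equivalent:*
   - *(a) $g$ is conformally Einstein.*
   - *(b) Some nowhere zero tractor field $I$ satisfies $\Omega I=0$ and $(\nabla\Omega)I=0$.*
   - *(c) For $s=0,\dots,n+1$, the tensor product of $s$ copies of $\Omega$ and $n+2-s$ copies of $\nabla\Omega$ vanishes when skewed over the last tractor indices of the factors.*

   *The system in (b) is conformally invariant.*

In dimension three no metric is weakly generic, and the Cotton tensor is the classical obstruction.

### Previous proofs

Kozameh, Newman and Tod [KNT] treated generic four-manifolds. Listing [L] treated metrics whose Weyl tensor is invertible on 2-forms; see also Edgar [E].

For weakly generic metrics there is a short test [GN, Proposition 2.7]. One chooses a left inverse of $C$, solves for the only possible $d\Upsilon$, and substitutes it into the Einstein equation. Where $\det L\neq0$ there is a canonical left inverse, which gives part 2. In general the test depends on a choice and, as [GN] points out, does not give natural obstructions. The recent account of Khavkine and Šilhan [KS, §3.2] likewise takes the left inverse as extra input. Gover and Macbeth [GM] construct natural left inverses under further non-vanishing assumptions. The test of [GHV] is algorithmic in the metric when the Weyl tensor is invertible on 2-forms.

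The only proof of part 1 that I know of deduces it from part 3. It appears in [GN] and [Go], and Case [Ca] extends the method to quasi-Einstein metrics. After introducing the tractor connection, it proceeds as follows:

- Differentiate $\Omega I=0$.
- Determine $\ker\Omega$, to get $\nabla I=\alpha\otimes I+\beta\otimes X$, where $X$ is the canonical tractor.
- Differentiate again, to show that $d\alpha=0$.
- Rescale $I$ to obtain the Einstein metric.
- Express the existence of $I$ by the vanishing of minors.

### What is new

Section 3 proves parts 1 and 2 together without any of these steps. It uses the conformal transformation laws, the Poincaré lemma and Cramer's rule. It needs neither tractors nor a second integrability condition.

Formula (4) below is modelled on the Riemannian formula of [GN]. The new step is to put an indeterminate into it and apply classical polarisation. With this step, the general case follows from the same short argument as the Riemannian one.

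A few more lines, in Section 4, give a stronger conclusion. In indefinite signature, [GN] obtains only a conformally invariant *system* for the full weakly generic class.

**Addendum.** *In part 1 one can take two natural tensors $V$ and $W$, each of which is conformally invariant on all metrics.*

Section 5 proves part 3, so that the specific invariants of [GN] are recovered as well. That proof keeps the first and last steps listed above and replaces the middle three by one computation. Parts 1 and 2 do not depend on it.

## 2. Standard formulas

For a 2-tensor $B$, put $\operatorname{tf}B=B-\frac1n(\operatorname{tr}B)\,g$. We do not symmetrise. This operation depends only on the conformal class.

For $\hat g=e^{2\Upsilon}g$ and any 1-form $K$, we have the classical laws (see [BEG, CG])
$$\hat C=C,\qquad \hat A=A+C\,d\Upsilon, \tag{1}$$
and, modulo multiples of $g$,
$$\hat P\equiv P-\nabla d\Upsilon+d\Upsilon\otimes d\Upsilon,\qquad 
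\hat\nabla K\equiv\nabla K-d\Upsilon\otimes K-K\otimes d\Upsilon. \tag{2}$$

A metric is Einstein when $\operatorname{tf}P=0$. In that case $P=\lambda g$ with $\lambda$ locally constant, by the contracted Bianchi identity, and so $A=0$.

Define
$$E(K)=\operatorname{tf}\,(P-\nabla K+K\otimes K).$$
Substituting (2) gives
$$\hat E(K-d\Upsilon)=E(K). \tag{3}$$

The following fact is well known.

**Lemma.** *If $E(K)=0$ for a smooth 1-form $K$, then $g$ is conformally Einstein.*

*Proof.* The skew part of the equation says $dK=0$, so locally $K=d\Upsilon$. By (3), $\operatorname{tf}\hat P=\hat E(0)=E(K)=0$. ∎

## 3. Proof of parts 1 and 2

Let $H:\otimes^3T^*M\to T^*M$ be an **arbitrary** smooth bundle map. Then $HC$ is an endomorphism of $T^*M$. Writing $\operatorname{adj}$ for the adjugate, set
$$\Delta=\det(HC),\qquad N=-\operatorname{adj}(HC)\,HA,$$
$$G[H]=\operatorname{tf}\big(\Delta^2P-\Delta\,\nabla N+d\Delta\otimes N+N\otimes N\big). \tag{4}$$
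By the quotient rule,
$$G[H]=\Delta^2\,E(N/\Delta)\quad\text{wherever }\Delta\ne0. \tag{5}$$

**Step 1. For fixed $H$, the tensor $G[H]$ is conformally invariant.**

By (1), $\hat\Delta=\Delta$ and $\hat N=N-\Delta\,d\Upsilon$. So (3) and (5) give the invariance wherever $\Delta\neq0$. This argument applies to any function $\Delta$ and 1-form $N$ transformed by these rules. At a zero of $\Delta$, apply it to the pair $(\Delta+t,N)$ and let the constant $t$ tend to $0$.

**Step 2. If $g$ is conformally Einstein, then $G[H]=0$ for every $H$.**

By Step 1 we may compute in a local Einstein metric. There $\operatorname{tf}P=0$, and $N=0$ because $A=0$.

**Step 3. If $G[H]=0$ for one $H$ with $\Delta$ nowhere zero, then $g$ is conformally Einstein.**

This is (5) and the Lemma.

A weakly generic metric has such an $H$, namely any smooth left inverse $H_0$ of $C$. For example, take $H_0=(C^\dagger C)^{-1}C^\dagger$, with the adjoint formed using an auxiliary positive definite metric. Thus for weakly generic metrics,
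$$g\text{ is conformally Einstein}\iff G[H]=0\ \text{ for all }H. \tag{6}$$

**Step 4. Take coefficients in $H$.**

Let each $\alpha_i$ stand for a triple of indices. The usual formulas for the determinant and adjugate read
$$\Delta=H_{e_1}{}^{\alpha_1}\cdots H_{e_n}{}^{\alpha_n}\;C^{[e_1}{}_{\alpha_1}\cdots C^{e_n]}{}_{\alpha_n},$$
$$N_b=-n\,H_{e_1}{}^{\alpha_1}\cdots H_{e_n}{}^{\alpha_n}\;A_{\alpha_1}\,\delta_b^{[e_1}C^{e_2}{}_{\alpha_2}\cdots C^{e_n]}{}_{\alpha_n}.$$
So $\Delta$ and $N$ are natural tensors contracted with $n$ copies of $H$. Inserting them in (4) and using the Leibniz rule gives
$$G[H]=U(H)+V(H,\nabla H).$$
Here $U(H)$ is a natural tensor $U$ contracted with $2n$ copies of $H$. Likewise $V(H,\nabla H)$ is a natural tensor $V$ contracted with $2n-1$ copies of $H$ and one copy of $\nabla H$.

Symmetrise $U$ and $V$ over the slots receiving the copies of $H$. Each then vanishes exactly when the corresponding polynomial does. The values of $H$ and $\nabla H$ at a point can be prescribed independently. Hence $G[H]=0$ for all $H$ if and only if $U=0$ and $V=0$. With (6) and Step 1, this proves part 1.

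**The Riemannian tensor.** Take $H_e{}^{abc}=C_e{}^{abc}$. Then $\Delta=\det L$, and $G[H]$ is term by term the natural tensor $G_{ab}$ of [GN]. Steps 2 and 3 give the asserted equivalence. In Riemannian signature $HC=C^\dagger C$, which is invertible exactly when $C$ is injective.

Under rescaling, this $H$ is multiplied by $e^{-4\Upsilon}$. For any function $f$, formula (4) gives $G[fH]=f^{2n}G[H]$, because the two terms containing $df$ cancel. By Step 1, $\hat G_{ab}=e^{-8n\Upsilon}G_{ab}$. This proves part 2. ∎

**Remark.** No single natural choice of $H$ can replace the indeterminate. For natural $H$, the function $\Delta$ is a scalar polynomial curvature invariant. There are Lorentzian four-manifolds of Petrov type III on which all such invariants vanish [PPCM]. They are weakly generic, since in that setting $C$ has a kernel only in types N and O.

## 4. Proof of the Addendum

For a 1-form $K$, let $K\cdot H$ be the change in $\nabla H$ caused by adding $\delta^c_aK_b+\delta^c_bK_a-g_{ab}K^c$ to the Christoffel symbols. It is a sum of contractions, bilinear in $K$ and $H$, and depends only on the conformal class. We have $\hat\nabla H=\nabla H+d\Upsilon\cdot H$.

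Step 1 therefore says that, for all values $H$ and $S=\nabla H$ at a point,
$$\hat U(H)+\hat V(H,\,S+d\Upsilon\cdot H)=U(H)+V(H,S).$$
Comparing the terms with and without $S$ gives
$$\hat V=V,\qquad \hat U(H)=U(H)-V(H,\,d\Upsilon\cdot H).$$
Since $\hat N=N-\Delta\,d\Upsilon$, the polynomial
$$W(H)=\Delta\,U(H)-V(H,\,N\cdot H)$$
is conformally invariant. It is homogeneous of degree $3n$ in $H$. Its symmetrised coefficient tensor $W$ is natural and conformally invariant.

If $U=V=0$, then $W=0$. Conversely, if $V=W=0$, then at each point $\Delta\,U(H)=0$ as a polynomial in $H$. For a weakly generic metric $\Delta$ is a nonzero polynomial, since it equals $1$ at $H_0$. Hence $U=0$. So $(V,W)$ can replace $(U,V)$ in part 1. ∎

## 5. Proof of part 3

We recall the standard definitions [BEG]. A choice of metric identifies the tractor bundle with $\mathbb R\oplus T^*M\oplus\mathbb R$. The tractor connection is
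$$\nabla_e(\sigma,\mu_b,\tau)=\big(\nabla_e\sigma-\mu_e,\ \ \nabla_e\mu_b+\sigma P_{eb}+\tau g_{eb},\ \ \nabla_e\tau-P_{eb}\mu^b\big).$$
The bundle with its connection depends only on the conformal class. Commuting two derivatives gives the curvature
$$\Omega_{ab}(\sigma,\mu,\tau)=\big(0,\ (\sigma A-C\mu)_{cab},\ -\mu^dA_{dab}\big). \tag{7}$$

Let $\mathcal K_p$ be the space of tractors at $p$ annihilated by both $\Omega$ and $\nabla\Omega$. Rescaling $g$ affects $\nabla\Omega$ only through the Levi-Civita connection on the two form indices. This adds linear combinations of the endomorphisms $\Omega_{ab}$. So $\mathcal K_p$, and hence the system in (b), is conformally invariant.

**Condition (c) says that $\mathcal K_p\neq0$ for all $p$.** The components of $\Omega$ and $\nabla\Omega$ are linear forms on an $(n+2)$-dimensional space. They have a common nonzero null vector exactly when every wedge product of $n+2$ of them vanishes. The products with $s=n+2$ always vanish, because $\Omega$ annihilates $X=(0,0,1)$.

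In particular, (b) implies (c). Also (a) implies (c): in a local Einstein metric, with $P=\lambda g$, the tractor $(1,0,-\lambda)$ is parallel and so lies in $\mathcal K_p$.

**Condition (c) implies (a) and (b).** For a smooth tractor field $Y$ with $\Omega Y=0$, the Leibniz rule gives
$$(\nabla_e\Omega)Y=-\Omega\,\nabla_eY. \tag{8}$$
Since $\nabla_eX=(0,g_{eb},0)$ and $C\ne0$, equations (7) and (8) show that $X\notin\mathcal K_p$.

If $(0,\mu,\tau)\in\mathcal K_p$, then $C\mu=0$. Hence $\mu=0$, and then $\tau=0$. So each $\mathcal K_p$ contains a unique vector of the form
$$I=(1,-K,\tau).$$
By (7), $A=-CK$. Thus $K=-H_0A$ is smooth, and so is $Y=I-\tau X=(1,-K,0)$, which satisfies $\Omega Y=0$.

Applying (8) to $Y$ and to $X$, we get at each point
$$0=(\nabla_e\Omega)I=-\Omega\,(\nabla_eY+\tau\nabla_eX)
=-\Omega\big(K_e,\ P_{ed}-\nabla_eK_d+\tau g_{ed},\ *\big).$$
The entry $*$ does not enter (7). Since $A=-CK$, the middle component of this equation is
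$$\big(P_{ed}-\nabla_eK_d+K_eK_d+\tau g_{ed}\big)\,C^d{}_{cab}=0 .$$
The bracket vanishes because $C$ is injective. Its trace-free part gives $E(K)=0$, so (a) holds by the Lemma. Its trace shows that $\tau$ is smooth, so $I$ is a smooth nowhere zero field and (b) holds. ∎
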